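# OPTIMAL QUANTUM AMPLITUDE REDUCTION FOR SEARCHING AND FILTERING DATA WITH ONE LOAD PER ITERATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast calls to a data-loading circuit can move probability away from the undesirable elements of an array of $M$ words of $n$ bits. For a unique exact match we find the optimal gain of a single call. If there are $t$ matches, $\frac{\pi}{4}\sqrt{2(1-2^{-n})M/t}+O(1)$ calls are necessary and sufficient to find one with certainty. For long words this is $\sqrt2$ times fewer than in Grover's algorithm, which loads and unloads the array at every iteration. We also obtain the sharp leading constant for an arbitrary set of acceptable values, and a filter that cubes the probability of an unwanted value in one call.

## I. Introduction

In [1], Zakharova, Chernikov and Sysoev develop a method from [2] for finding the elements of an array $A$ that are close to a reference value $B$. The array is loaded into a data register $C$, entangled with a counter $D$. Rotations controlled by $C$ then reduce the amplitudes of poor elements. They report that one call raises the probability of the best element at most twofold, or threefold for a single zero among ones, and that repeated calls give a slow further increase. The output distribution for distinct values is derived in [3].

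A *call* is one use of the loading circuit,
$$L|i\rangle_D|c\rangle_C=|i\rangle_D|c\oplus A_i\rangle_C .$$
Operations that do not depend on $A$ are free. The acceptable values form a *window* $G$, a nonempty proper subset of $\{0,1\}^n$. An index $i$ is a *match* if $A_i\in G$. The array has $t$ matches, and $t$ is known unless stated otherwise. Success probabilities are worst-case over such arrays. The *gain* is the success probability divided by $t/M$.

The standard to beat is Grover's algorithm [4], which is optimal for one-bit words [5]. For longer words each iteration takes two calls, one to load $A_i$ and one to erase it. The total is $\frac\pi2\sqrt{M/t}$ calls. Boyer, Brassard, Høyer and Tapp [6, Sec. 7] noted that their lower bound therefore leaves a factor of 2 open for table lookups. To our knowledge this gap has not been closed. Search without erasure is studied in [7] for a different, in-place oracle. General composition theorems [8, 9] fix the cost only up to a constant factor, and the exact results of [10, 11] concern expected or amortized cost.

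In this article we close the gap.

- Section II gives the optimal single-call gain for a unique exact match. For large $M$ it exceeds $2.618$ at every word length.
- Sections III and IV give an iteration that uses one call and prove it optimal up to $O(1)$ calls. For long words its gain after $k$ calls grows as $2k^2$, against $k^2$ for Grover's algorithm.
- Section V gives the sharp leading constant for every window, with consequences for nearest-value search.
- Section VI treats filtering.

## II. The scheme. What a single call can and cannot do

Until Section V we take $G=\{B\}$. Adding $B$ to $C$ after each call lets us assume $B=0$. Put $d=2^n$ and $|\hat y\rangle=H^{\otimes n}|y\rangle$, so that
$$L|i\rangle|\hat y\rangle=(-1)^{y\cdot A_i}|i\rangle|\hat y\rangle .$$
A call does nothing when $y=0$, so a controlled call also costs one call. Define
$$u=\frac1{\sqrt{d-1}}\sum_{y\ne0}|\hat y\rangle,\qquad \epsilon=\frac1{d-1},\qquad \sin^2\beta=\frac{1+\epsilon}2,\qquad \sin^2\theta=\frac tM .$$

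For a word $a\neq0$, exactly $d/2$ of the nonzero $y$ have $y\cdot a=1$. Hence
$$u=\cos\beta\,u_a^++\sin\beta\,u_a^-,$$
where $u_a^\pm$ are unit eigenvectors, with eigenvalues $\pm1$, of the shift $X^a:c\mapsto c\oplus a$. The angle $\beta$ does not depend on $a$, and $\langle u,X^au\rangle=-\epsilon$. For $n=1$ the terms containing $\cos\beta$ are absent.

Let $|s\rangle$, $|m\rangle$ and $|\bar m\rangle$ be the uniform superpositions of all indices, of the matches and of the non-matches. We use the unit vectors
$$\Omega=|s\rangle|\hat0\rangle,\quad S=|s\rangle u,\quad T=|m\rangle u,\quad N=|\bar m\rangle u,\quad W=\cos\theta\,T-\sin\theta\,N,$$
$$N_\pm=\frac1{\sqrt{M-t}}\sum_{i:A_i\ne0}|i\rangle\,u^\pm_{A_i}.$$
A call fixes $\Omega$, $T$ and $N_+$, and negates $N_-$. With $\xi=(1+\epsilon)\cos^2\theta$, this gives
$$LS=S-\sqrt{2\xi}\,N_-=(1-\xi)S+\xi\tan\theta\,W+E. \tag{1}$$
Here
$$E=M^{-1/2}\sum_{i:A_i\neq 0}|i\rangle e_{A_i},\qquad e_a=X^au+\epsilon u .$$
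The vector $e_a$ is orthogonal to $u$ and $|\hat 0\rangle$, and $\|e_a\|^2=1-\epsilon^2$.

The single-call scheme prepares $\sqrt{1-p}\,\Omega+\sqrt p\,S$ and makes a call, which produces
$$\sqrt{1-p}\,\Omega+\sqrt p\,LS=\lambda z+\sqrt p\,(\xi\tan\theta\,W+E),\qquad \lambda=\sqrt{1-p\xi(2-\xi)} . \tag{2}$$
The unit vector $z$ lies in the plane of $\Omega$ and $S$ and does not depend on the array. We are free to rotate this plane.

**Theorem 1.** *For $t=1$, the largest gain of any algorithm with one call is*
$$g=\max_{0\le p\le1}\Big[\big(\lambda+\xi\sqrt p\big)^2+p(1-\epsilon^2)\Big]. \tag{3}$$
*As $M\to\infty$, it tends to $9$ for $n=1$, and for $n\ge2$ to*
$$\frac{3d-4+\sqrt{d(5d-8)}}{2(d-2)} .$$

| $n$ | 1 | 2 | 3 | $\to\infty$ |
|---|---|---|---|---|
| limiting gain | $9$ | $2+\sqrt3$ | $3$ | $(3+\sqrt5)/2$ |

The first column is Grover's value. It is the one relevant to a single zero among ones.

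*Proof.* Rotate $z$ to $S$ and test whether $C$ is in the state $u$. If it is, output the counter. The amplitude of the match in this branch is $(\lambda+\xi\sqrt p)/\sqrt M$. Otherwise the counter holds a non-match, and we output a uniformly random different index. This branch contributes $p(1-\epsilon^2)/M$. Thus (3) is attained on every array.

For the converse, let the position $j$ of the match be uniform, and let the other words be independent, uniform and nonzero. This distribution is invariant under permuting positions and under applying one invertible linear map to all words. A call to the transformed array costs one call. We may therefore run any algorithm on a random transform of its input without changing its average success, keeping the choice in a register.

Just before the call, all pairs $(i,y)$ with $y\ne0$ then have equal weight. Denote their total weight by $p$. The inner products between the states obtained for different arrays after the call depend only on these weights. So these states are the images of (2) under one isometry, and the rest of the algorithm is a measurement $\{\Lambda_j\}$ on (2).

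The mean of $e_a$ over $a\neq0$ is zero. The average state for position $j$ is therefore
$$\phi_j\phi_j^\dagger+\frac pM\sum_{i\ne j}|i\rangle\langle i|\otimes\mathbb E\,e_ae_a^\dagger,\qquad \phi_j=\lambda z+\frac{\xi\sqrt p}{\sqrt{M-1}}W_j ,$$
where $W_j$ is the vector $W$ for that position. The second term is bounded above by the sum over all $i$, which does not depend on $j$ and has trace $p(1-\epsilon^2)$. Its contribution to the gain is at most this trace.

The $W_j$ span a space of dimension $M-1$, so $\sum_j\langle W_j,\Lambda_jW_j\rangle\le M-1$. Also $\sum_j\langle z,\Lambda_jz\rangle=1$. Minkowski's inequality gives $\sum_j\langle\phi_j,\Lambda_j\phi_j\rangle\le(\lambda+\xi\sqrt p)^2$, which proves (3).

As $M\to\infty$, we have $\xi\to1+\epsilon$. For $n=1$ the maximum is $9$, at $p=1$. For $n\ge2$ put $q=p(1-\epsilon^2)$ and $h^2=d/(d-2)$. The bracket in (3) becomes the quadratic form of
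$$\begin{pmatrix}1&h\\h&1+h^2\end{pmatrix}$$
at $(\sqrt{1-q},\sqrt q)$. The largest eigenvalue $g_\infty$ is the stated limit. It is attained at $q=g_\infty/(1+g_\infty)$, which is allowed because $q<8/9\le1-\epsilon^2$. ∎

Rotating the plane the other way prepares the starting state for our iteration.

**Lemma 1.** *(a) If $t/M\le(d+1)/(2d)$, one call prepares $N_-$.*

*(b) For every $t<M$, one call that does not use the value of $t$ prepares*
$$\cos\theta\,N_-+\sin^2\theta\,|s\rangle v ,$$
*where $v$ is a fixed unit vector. This state is within distance $2\sin^2\theta$ of $N_-$.*

*Proof.* (a) The hypothesis says that $\xi\ge1/2$. Take $p=1/(2\xi)$, so that $\lambda=\xi\sqrt p$, and rotate $z$ to $-S$. By (1), the state becomes $\sqrt p\,(LS-S)=-N_-$.

(b) Use the parameters of (a) for $t=0$. Then $\sqrt p=1/(2\sin\beta)$, and the rotation $O$ takes
$$z_0=\frac{\sqrt{1-p}\,\Omega-\epsilon\sqrt p\,S}{\sin\beta}$$
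to $-S$. For the actual $t$, the component of (2) in the plane is $\sin\beta\,(z_0+\sin^2\theta\,S)$. The remaining component is
$$\sqrt p\,(LS-S+\xi S)=-\cos\theta\,N_-+\sin\beta\cos^2\theta\,S .$$
After the rotation their sum is
$$-\cos\theta\,N_-+\sin\beta\sin^2\theta\,(OS-S).$$
Since $\langle S,OS\rangle=-\langle z_0,S\rangle=1/d$, the vector $\sin\beta\,(OS-S)$ has norm 1. Its counter register is in the state $|s\rangle$. Up to a global sign this is the stated state, and its distance from $N_-$ is at most $1-\cos\theta+\sin^2\theta\le2\sin^2\theta$. ∎

## III. Iterating without unloading the array

For long words $u\approx|0\rangle$ and $u_a^-\approx(|0\rangle-|a\rangle)/\sqrt2$. In this state a word is half loaded. One call loads one half and unloads the other, so it only changes the sign of the state. We keep the undesirable elements close to such states throughout the search.

The iteration is
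$$U=-RL,\qquad R=I-2\,(I-|s\rangle\langle s|)\otimes uu^\dagger .$$
Like a coined-walk search [12], it is a product of two reflections. The operator $R$ involves only the known states $|s\rangle$ and $u$. Define $\omega$ by $\sin\omega=\sin\beta\sin\theta$.

**Theorem 2.** *Let $t\le M/2$. Preparing $N_-$ and applying $U^{k-1}$ takes $k$ calls and finds a match with probability*
$$\frac{\cos^2\theta}{\cos^2\omega}\,\sin^2\big(2(k-1)\omega\big). \tag{4}$$
*A match can be found with certainty in $\lceil\pi/(4\omega)\rceil+2$ calls.*

*Proof of (4).* The projector $I\otimes uu^\dagger$ sends $N_+$ to $\cos\beta\,N$ and $N_-$ to $\sin\beta\,N$. Hence, on the span of $T,N_+,N_-$,
$$R=I-2WW^\dagger,\qquad L=I-2N_-N_-^\dagger .$$
Write
$$W=\cos\omega\,F-\sin\omega\,N_-,\qquad F=\frac{\cos\theta\,T-\sin\theta\cos\beta\,N_+}{\cos\omega}.$$
The vector $F$ has norm 1 and is orthogonal to $N_-$. Direct substitution gives
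$$UN_-=\cos2\omega\,N_-+\sin2\omega\,F,\qquad UF=\cos2\omega\,F-\sin2\omega\,N_- .$$
Thus $U$ rotates this plane by $2\omega$. The part of $F$ on the matches has norm $\cos\theta/\cos\omega$, which gives (4). ∎

If $t$ is unknown, we use Lemma 1(b) instead. The circuit then needs no information about the data, and the success amplitude changes by at most $2t/M$. For fixed $k$ and $t/M\to0$, its gain tends to $2(k-1)^2/(1-2^{-n})$.

### A. Finishing with certainty

The following variant of exact amplitude amplification [13] works for any window. Call a state *balanced with angle $\alpha$* if it has the form $\sum_i|i\rangle\phi_{A_i}$, where the $\phi_a$ are known vectors satisfying
$$\|\phi_a\|=\frac{\sin\alpha}{\sqrt t}\ \ (a\in G),\qquad \|\phi_a\|=\frac{\cos\alpha}{\sqrt{M-t}}\ \ (a\notin G).$$

**Lemma 2.** *(a) Two calls convert a balanced state into any balanced state with the same angle.*

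*(b) If $|\alpha'-2\theta|\le\alpha\le\alpha'\le\pi/2$, two calls convert a balanced state with angle $\alpha$ into one with angle $\alpha'$.*

*Proof.* (a) Load $A_i$ into a fresh register, apply a unitary controlled by that word, and unload.

(b) Put $\gamma=\alpha'-2\theta$. Choose $q\in[0,1]$ with $(1-q)\sin^2\alpha'+q\sin^2\gamma=\sin^2\alpha$. By (a), prepare
$$\sqrt{1-q}\,(\sin\alpha'|m\rangle+\cos\alpha'|\bar m\rangle)|0\rangle+\sqrt q\,(-\sin\gamma|m\rangle+\cos\gamma|\bar m\rangle)|1\rangle .$$
Apply $2|s\rangle\langle s|-I$ in the second branch. Both branches now have angle $\alpha'$. ∎

*End of the proof of Theorem 2.* After $\lceil\pi/(4\omega)\rceil-1$ applications of $U$, the state is balanced with
$$\sin\alpha\ge\frac{\cos2\omega}{\cos\omega}\cos\theta\ge\cos2\theta .$$
The last step holds because $\cos2x/\cos x$ is decreasing and $\omega\le\theta\le\pi/4$. Lemma 2(b) with $\alpha'=\pi/2$ completes the search. ∎

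## IV. Constraints on the rate of iteration

No algorithm rotates substantially faster than $U$. The proof combines an angle argument, as in [14], with a decomposition by the positions that have been read, in the spirit of [15].

**Theorem 3.** *Put $K=\lfloor M/t\rfloor$, $\sin\theta_\ell=(K-\ell)^{-1/2}$ and $\sin\omega_\ell=\sin\beta\sin\theta_\ell$. If an algorithm with $k<K$ calls succeeds with probability $P$, then*
$$\arcsin\sqrt P\le\theta_k+2k\omega_k . \tag{5}$$

*Proof.* An array of length $K$ with one match can be repeated $t$ times and padded with non-matches. A call to the long array costs one call to the short one. So we may take $M=K$ and $t=1$. We may also assume that the right side of (5) is below $\pi/2$.

Give the arrays with exactly one zero the uniform distribution, and let $\mathcal X$ be the corresponding $L^2$ space. Each amplitude of the algorithm is a function of the array. The whole state is therefore a unit vector $\Psi\in\mathcal X\otimes\mathcal H$, where $\mathcal H$ is the algorithm's space.

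Let $h_1,\dots,h_{d-2}$ be an orthonormal basis of the mean-zero functions on nonzero words, and set $h_r(0)=0$. For a set $J$ of positions carrying labels $r_i$, put $h_J=\prod_{i\in J}h_{r_i}(A_i)$. Writing $[\,\cdot\,]$ for an indicator, the functions
$$e_{J,j}=\sqrt K\,[A_j=0]\,h_J,\qquad j\notin J,$$
form an orthonormal basis of $\mathcal X$. Moreover, $h_J=K^{-1/2}\sum_{j\notin J}e_{J,j}$.

Let $\mathcal F$ be the span of all $h_J$, and let $\alpha$ be the angle between $\Psi$ and $\mathcal F\otimes\mathcal H$. Initially $\alpha=0$, and free operations do not change it. After $\ell$ calls, each amplitude is a sum of functions of at most $\ell$ words. Hence only sets with $|J|\le\ell$ occur in $\Psi$ and in its projection onto $\mathcal F\otimes\mathcal H$.

A call multiplies the amplitudes at $(i,y)$ by $\chi=(-1)^{y\cdot A_i}$. Fix $i$ and $y\ne0$. For each labelled $J$ not containing $i$, let $\mathcal Y_J$ consist of the functions $h_Jf(A_i)$ with $f$ arbitrary. These spaces are mutually orthogonal and invariant under $\chi$. The space $\mathcal F$ is the sum of one hyperplane from each, spanned by $f=1,h_1,\dots,h_{d-2}$.

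For $|J|=\ell$, the unit normal to this hyperplane is
$$W'=\cos\theta_\ell\,T'-\sin\theta_\ell\,N',$$
where $T'$ and $N'$ are the normalized functions $h_J[A_i=0]$ and $h_J[A_i\ne0]$. Since $\chi T'=T'$ and $\langle N',\chi N'\rangle=-\epsilon$,
$$\langle W',\chi W'\rangle=1-(1+\epsilon)\sin^2\theta_\ell=\cos2\omega_\ell .$$
So $\chi$ takes any vector of the hyperplane to one at angle at most $2\omega_\ell\le2\omega_k$ from it. By orthogonality, a call moves the projection of $\Psi$ to an angle at most $2\omega_k$ from $\mathcal F\otimes\mathcal H$. By the triangle inequality, each call increases $\alpha$ by at most $2\omega_k$.

Finally, the success projector is $\sum_j[A_j=0]\otimes|j\rangle\langle j|$, and it preserves $J$. In the function $h_J$ the zero is spread evenly over $K-|J|$ positions. A unit vector of $\mathcal F\otimes\mathcal H$ with all $|J|\le k$ therefore succeeds with probability at most $1/(K-k)$. One more triangle inequality gives (5). ∎

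For $k=O(\sqrt K)$ we have $\sqrt{K-k}=\sqrt{M/t}-O(1)$. Also, the amplitude in (4) is at least $\sin(2(k-1)\omega-\theta)$ while $2(k-1)\omega\le\pi/2$. Theorems 2 and 3 thus combine as follows.

**Corollary.** *For $t\le M/2$ and $0<P\le1$, the least number of calls that finds an exact match with probability at least $P$ is*
$$\tfrac12\sqrt{2(1-2^{-n})\,M/t}\;\arcsin\sqrt P+O(1),$$
*with an absolute implied constant.*

For example, take $M=2^{20}$, $n=32$, $t=1$ and $P=1$. The two theorems place the optimum between 1137 and 1140 calls. Grover's algorithm uses about 1608.

## V. Iteration for a general window

For $b\in G$ and $a\notin G$, let $\Delta_y(b,a)=[y\cdot a\ne y\cdot b]$. Define
$$\kappa=\kappa(G)=\max_{\Gamma\ne0}\frac{\|\Gamma\|}{\max_y\|\Gamma\circ\Delta_y\|}.$$
Here $\Gamma$ is a real matrix with rows in $G$ and columns outside $G$, the norm is the operator norm, and $\circ$ is the entrywise product. This is the general adversary bound [8] for deciding whether $a\in G$ from the parities $y\cdot a$.

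We use its dual form [9, Theorem 6.2]: $\kappa$ is the least number for which there are real vectors $f_{a,y}$ with
$$\sum_{y:\,y\cdot a\ne y\cdot b}\langle f_{b,y},f_{a,y}\rangle=1\quad(b\in G,\ a\notin G),\qquad \sum_y\|f_{a,y}\|^2\le\kappa\quad\text{for all words }a. \tag{6}$$
The Cauchy–Schwarz inequality gives $\kappa\ge1$. The scalars $f_{a,y}=\sqrt{2/d}$ for $y\neq0$ give $\kappa\le2(1-2^{-n})$.

**Theorem 4.** *For every window $G$, $t\le M/2$ and $0<P\le1$, the least number of calls that finds a match with probability at least $P$ is*
$$\frac{\kappa(G)}2\sqrt{M/t}\;\arcsin\sqrt P+O\big((M/t)^{1/4}\log(M/t)\big),$$
*with an absolute implied constant.*

Loading and unloading corresponds to the constant 2 in place of $\kappa(G)$. It is therefore not optimal for any fixed window.

### A. The algorithm

We use the catalyst idea of Belovs and Yolcu [10]. In their construction the catalyst is a small part of the state. Here it holds almost all of the amplitude, so that almost every call is fully used, and it is rebuilt periodically.

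Adjust $f_{a,0}$ so that each sum of squares in (6) equals $\kappa$. With one extra qubit, define the unit vectors
$$v_a=\kappa^{-1/2}\sum_y|\hat y\rangle\,\big|\,y\cdot a\oplus[a\in G]\,\big\rangle\,f_{a,y}.$$
Let $L'$ be a call followed by a Pauli $Z$ on the extra qubit. It negates $|i\rangle v_{A_i}$ for a match and fixes it otherwise. By (6), $\langle v_b,v_a\rangle=1/\kappa$ for $b\in G$ and $a\notin G$.

In two orthogonal branches of the state, keep
$$\zeta=\frac{c_0}{\sqrt{M-t}}\sum_{A_i\notin G}|i\rangle v_{A_i}+\frac{c_1}{\sqrt t}\sum_{A_i\in G}|i\rangle v_{A_i},\qquad \sigma_x=\sqrt{q-x}\,|s\rangle|0\rangle+\sqrt x\,|m\rangle|1\rangle .$$

Compare two arrays whose sets of matches share $rt$ positions. There are $2t(1-r)$ positions that match in exactly one of them. The operator $L'$ reverses the contributions of these positions to the inner product of the two vectors $\zeta$, and leaves the others unchanged. It therefore lowers this inner product by
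$$\eta(1-r),\qquad \eta=\frac{4c_0c_1\tan\theta}{\kappa}.$$
The inner product of the two vectors $\sigma_x$ is $q-x(1-r)$.

Hence the families $L'\zeta\oplus\sigma_x$ and $\zeta\oplus\sigma_{x+\eta}$, indexed by arrays, have the same Gram matrix. A unitary independent of the array maps the first family to the second. Any smaller increment of $x$ is obtained by controlling $L'$ on a qubit in superposition. Thus $\lceil q/\eta\rceil$ calls turn $\zeta\oplus\sigma_0$ into $\zeta\oplus\sigma_q$.

Both of these states are balanced. They have angles $\alpha$ and $\alpha'$ if we put
$$\delta=\sin^2\alpha'-\sin^2\alpha,\qquad q=\frac{\delta}{\cos^2\theta},\qquad c_0=\cos\alpha',\qquad c_1^2=\sin^2\alpha-\delta\tan^2\theta .$$
Including the two calls of Lemma 2(a), the passage from $\alpha$ to $\alpha'$ costs at most
$$3+\frac{\kappa\,\delta}{4c_1\cos\alpha'\sin\theta\cos\theta}. \tag{7}$$

We may assume that $\theta$ is small, since otherwise Lemma 2(b) gives $O(1)$ calls. Put $Y=\lceil\theta^{-1/2}\rceil$, $\varphi=\pi/(2Y)$ and $\alpha_\ell=\ell\varphi$. The initial state $|s\rangle$ has angle $\theta$. Repeated use of Lemma 2(b) covers the intervals $[\theta,\alpha_1]$ and $[\alpha_{Y-1},\pi/2]$ in $O(\theta^{-1/2})$ calls.

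For $1\le\ell\le Y-2$, apply (7) with $\alpha=\alpha_\ell$ and $\alpha'=\alpha_{\ell+1}$. Since $\delta\le3\sin^2\alpha_\ell$, we have $c_1=(1-O(\theta^2))\sin\alpha_\ell$. Furthermore,
$$\frac{\delta}{\sin\alpha_\ell\cos\alpha_{\ell+1}}=2\sin\varphi+\frac{\sin^2\varphi}{\sin\alpha_\ell\cos\alpha_{\ell+1}}\le2\varphi+\frac{\pi^2}{4\ell(Y-1-\ell)} .$$
The last terms sum to $O(Y^{-1}\log Y)$. Reaching $\alpha_\ell$ therefore costs at most
$$\frac{\kappa\alpha_\ell}{2\theta}+O\big(\theta^{-1/2}\log(1/\theta)\big)$$
calls. Stopping at the first $\alpha_\ell\ge\arcsin\sqrt P$ proves the upper bound.

### B. The lower bound

As in Theorem 3, reduce to one match among $K$ positions, and put $\rho=K^{-1/2}$. Choose $\Gamma$ with $\|\Gamma\|=1$ and $\|\Gamma\circ\Delta_y\|\le1/\kappa$ for all $y$. Choose real unit vectors $\mu,\nu$ with $\Gamma\nu=\mu$.

Let $\psi(A)$ be the current state of the algorithm on the array $A$. Define
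$$\Phi=\sum_A\Big(\prod_i\nu_{A_i}\Big)|A\rangle\,\psi(A),$$
where the sum is over arrays with no match. Define $\Psi_j$ in the same way, except that $A_j$ ranges over $G$ and carries the factor $\mu_{A_j}$. Let $\Gamma_j$ act as $\Gamma$ on the $j$-th word, and let $\Pi_j$ project the counter onto $j$. We follow the quantities
$$w=\frac1K\sum_j\operatorname{Re}\langle\Psi_j,\Gamma_j\Phi\rangle,\qquad x^2=\frac1K\sum_j\|\Pi_j\Psi_j\|^2 .$$
Initially $w=1$, and free operations preserve $w$. At the end, with the answer in the counter, $x^2\ge P$.

Split each inner product by $\Pi_j$ and $I-\Pi_j$. Since $\frac1K\sum_j\|\Pi_j\Phi\|^2=\rho^2$, the Cauchy–Schwarz inequality gives
$$w\le x\rho+\sqrt{1-x^2}\sqrt{1-\rho^2}.$$
With $\alpha=\arccos\max(w,0)$, it follows that
$$\arcsin x\le\alpha+\arcsin\rho,\qquad x\le\sin\alpha+\rho. \tag{8}$$

A call affects the $j$-th inner product only when the counter equals $j$. In the component $|\hat y\rangle$ it replaces $\Gamma$ by $\Gamma-2\Gamma\circ\Delta_y$. So it lowers $w$ by at most $2\rho x/\kappa$. By (8), the quantity
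$$\int_{\max(w,0)}^1\frac{dv}{\sqrt{1-v^2}+\rho}=\int_0^\alpha\frac{\sin\gamma\,d\gamma}{\sin\gamma+\rho}=\alpha-O(\rho\log K)$$
increases by at most $2\rho/\kappa$ per call. Here we used that the first integrand increases with $v$. After $k$ calls, (8) gives
$$\arcsin\sqrt P\le\frac{2k\rho}{\kappa}+O(\rho\log K).$$
This completes the proof of Theorem 4. ∎

### C. Windows around a reference value

**Affine windows.** Let $G$ be defined by $r$ independent linear equations over $\mathbb F_2$. For example, it may require agreement with $B$ in the highest $r$ bits. One call can load the $r$ relevant parities of $A_i$, and arrays of $r$-bit words embed in the problem. The Corollary therefore holds with $r$ in place of $n$, and $\kappa=\sqrt{2(1-2^{-r})}$.

**A separated nearest value.** Suppose that one element is within distance $\varrho$ of $B$, where $\varrho$ is a known power of two, and that all others are at distance at least $3\varrho$. The integers within $\varrho$ of $B$ meet at most two aligned blocks of length $2\varrho$. The union of these blocks is an affine window, since two cosets of a binary subspace form an affine subspace. All its words are at distance less than $3\varrho$ from $B$. The nearest element is thus found with certainty in at most $\frac{\pi}{2\sqrt2}\sqrt M+O(1)$ calls.

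**Hard windows.** Let $n$ be even, let $\tau=1010\ldots10$ in binary, and let $G=\{a<\tau\}$. Say that a word has level $j$ if its first difference from $\tau$ is at the $j$-th highest bit. Odd levels lie in $G$ and even levels lie outside it.

Take $\Gamma=\mu\nu^{\mathsf T}$, where the distribution $\mu^2$ picks a uniform odd level and then a uniform word in it. The distribution $\nu^2$ does the same for even levels. Suppose the last nonzero bit of $y$ is bit $\ell$. Then $y\cdot(a\oplus\tau)=1$ has probability $1/2$ on levels before $\ell$, probability $1$ on level $\ell$, and probability $0$ on later levels.

Its probabilities $p$ and $p'$ under the two distributions therefore differ by at most $2/n$. The matrix $\Gamma\circ\Delta_y$ consists of two rank-one blocks, of norms $\sqrt{p(1-p')}$ and $\sqrt{p'(1-p)}$. Both are at most $(1+2/n)/2$. Hence
$$\kappa(G)\ge\frac{2n}{n+2}.$$

Finding the element nearest to zero solves the search problem for this window. For long words, unrestricted nearest-value search therefore costs asymptotically at least $\sqrt2$ times as much as exact-match search.

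## VI. Anti-search. Filtering in one call

Now let the $t$ elements equal to $B$ be the unwanted ones. The state $N_-$ is supported uniformly on the other indices, so Lemma 1 already provides two filters.

If $t$ is known and $t/M\le\frac12+2^{-n-1}$, Lemma 1(a) removes all $t$ elements with certainty in one call. The retained indices are equally likely, whether or not their values repeat.

If $t$ is unknown, only the term $\sin^2\theta\,|s\rangle v$ in Lemma 1(b) meets the unwanted indices. Their total probability after one call is exactly
$$\sin^4\theta\cdot\sin^2\theta=(t/M)^3 .$$
This cubic law is known for a Boolean oracle [16, 17]. Simulating that oracle by loading and unloading takes two calls, whereas Lemma 1 needs one for any word length.

## VII. Conclusions

For a unique exact match, the best single-call gain is given by (3). With many calls, the iteration $U$ is optimal up to an additive constant and uses up to $\sqrt2$ times fewer calls than Grover's algorithm. For every window, search with certainty costs $(\frac\pi4\kappa(G)+o(1))\sqrt{M/t}$ calls as $M/t\to\infty$. The factor of 2 left open in [6] is thus replaced by $\kappa(G)$. This equals 1 for a single bit, tends to $\sqrt2$ for an exact match of long words, and approaches 2 for alternating thresholds.

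These results count calls to the loading circuit. The saving in gates may be smaller or absent when unloading is cheaper than loading [18], or when a call itself contains an uncomputation. For a general window we have shown that the intermediate unitaries exist, but not that they have small circuits. We have also not determined the sharp constant for nearest-value search with no promise on the data. Its order $\sqrt M$ is known [19], and Section V bounds the constant from below.
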